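\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[body={15.2true cm,24true cm}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On the Exact Convergence Order of the Inexact Rayleigh Quotient
Iteration with MINRES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi_k$ and $\|r_k\|$ be the inner and outer residual norms of the
Hermitian inexact Rayleigh quotient iteration (RQI) with MINRES, and let
$\xi_k\le 1-c\|r_k\|^\alpha$. Jia proved cubic, quadratic and linear
convergence for $\alpha=0,1,2$, respectively, under an assumption on the
directions of the inner residuals. We show that for $\alpha<2$ this
assumption fails at every inexact step close enough to the eigenvector, and
we determine the convergence without it. For every $0\le\alpha<2$ the local
order is exactly $2-\alpha/2$, and we find the best constant. Generic starting
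vectors nevertheless give cubic convergence in this whole range. If their
eigencomponents may have arbitrary orders of magnitude, this remains true for
every matrix when $\alpha<4-2\sqrt3$, and the threshold is sharp. Genericity
cannot be dropped: for every fixed tolerance there is a matrix of order four
with a run that converges exactly quadratically. For large matrices with well
distributed spectra, the order $2-\alpha/2$ is attained at every step down to
very small errors. Finally, linear convergence to an extreme eigenvalue needs
no condition on $\xi_k$.
\end{abstract}

\section{Introduction}

Let $A\in\mathbb{C}^{n\times n}$ be a large Hermitian matrix, and suppose that
we want a simple eigenvalue $\lambda$ and its unit length eigenvector $x$:
\begin{equation}
Ax=\lambda x.
\end{equation}
The Rayleigh quotient iteration (RQI) converges cubically \cite{parlett}, at
the price of one shifted linear system per step. In the inexact RQI, the system
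at outer iteration $k$ is solved only to a relative residual norm $\xi_k$,
most often by MINRES \cite{saad}. The basic question is how large $\xi_k$ may
be for a given order of outer convergence.

Let $\|r_k\|$ be the residual norm of the current approximate eigenpair. For an
arbitrary inner solver, $\xi_k=O(\|r_k\|)$ gives cubic convergence and
$\xi_k\le\xi<1$ gives quadratic convergence; see Smit and Paardekooper
\cite{smit}, van den Eshof \cite{eshof}, Berns-M\"uller, Graham and Spence
\cite{bgs}, and also Notay \cite{notay}. Simoncini and Eld\'en \cite{se} and
Xue and Elman \cite{xe} found that the outer iteration can make progress while
MINRES almost stagnates. The strongest results we know for MINRES are those of
Jia \cite{jia}. Under the condition
\begin{equation}\label{tol}
\xi_k\le 1-c\|r_k\|^{\alpha},
\end{equation}
he obtains cubic, quadratic and linear convergence for $\alpha=0,1,2$,
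respectively. He assumes that a certain angle $\varphi_k$ stays away from
$\pi/2$, and supports this by qualitative arguments and experiments. Szyld and
Xue \cite{sx} obtain cubic convergence for a tuned preconditioner and a small
fixed tolerance. Their result also needs a factor in the error bound to remain
bounded; see the discussion in \cite{jialanczos}. As far as we know, it has
been open whether a fixed tolerance gives cubic convergence without such
assumptions.

In this paper we prove that it does for generic starting vectors, but not for
all. We begin with a two-sided estimate for one outer step. It shows that
(\ref{tol}) with $\alpha<2$ forces $\cos\varphi_k\to0$ along the inexact
steps. So the cubic and quadratic results of \cite{jia} apply to no run with
infinitely many inexact solves. We replace them by the unconditional order
$2-\alpha/2$, and show that this order and its constant are optimal for every
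matrix with at least three distinct eigenvalues. For an extreme eigenvalue, any
two or more MINRES steps per outer iteration give linear convergence.

We then prove cubic convergence for all $\alpha<2$, instead of $\alpha=0$
only. The assumption on $\varphi_k$ is replaced by an explicit condition on the
starting vector, which holds on a set of density one at $x$. We also treat
generic starting vectors whose eigencomponents have arbitrary orders of
magnitude. For these, convergence is cubic for every matrix if
$\alpha<4-2\sqrt3$, and for almost every spectrum if $\alpha<2$. The reason is
that MINRES eventually cannot meet (\ref{tol}) before it has solved the system
exactly.

Three negative results mark the limits of this. For any fixed tolerance, every
matrix with three sufficiently close eigenvalues has runs that converge exactly
quadratically. For $\alpha>4-2\sqrt3$, which includes $\alpha=1$, a matrix of
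order five has an open set of starting vectors with order $\sqrt3$. For large
matrices with well distributed spectra, the order is $2-\alpha/2$ at every step
until the error falls below a level that tends to zero as $n$ grows.

Section~\ref{secrqi} describes the method and restates Jia's theorem.
Section~\ref{secminres} contains the unconditional results,
Section~\ref{seccubic} those on cubic convergence, and Section~\ref{secslow}
the negative ones. Section~\ref{conc} says what remains open.

The method is shift invariant, so we take $\lambda=0$ throughout. The other
distinct eigenvalues are $t_1,\ldots,t_N$, in no particular order, and
$$
g=\min_j|t_j|,\qquad L=\max_j|t_j|,\qquad
\beta=\frac{\lambda_{\max}-\lambda_{\min}}{g}\ge\frac Lg .
$$
The norm is the 2-norm, $*$ is the conjugate transpose, and angles are the
acute angles between lines. We write $f\asymp h$ if $|f/h|$ lies between two
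positive constants, and $f\sim h$ if $f/h\to1$. Arithmetic is exact.

\section{The inexact RQI and the existing convergence theory}\label{secrqi}

Given a unit vector $u_k$, put $\theta_k=u_k^*Au_k$, $B_k=A-\theta_kI$ and
$r_k=B_ku_k$. With zero initial guess, $m$ steps of MINRES give the vector
$w_{k+1}$ that minimizes $\|B_kw-u_k\|$ over the Krylov subspace
$\mathcal K_m(A,u_k)$. We write
\begin{equation}
B_kw_{k+1}=u_k+\xi_kd_k,\qquad \|d_k\|=1,\qquad u_{k+1}=w_{k+1}/\|w_{k+1}\| .
\end{equation}
For nonsingular $B_k$ we have $u_k^*B_ku_k=0<u_k^*B_k^2u_k$, so $\xi_k=1$ for
$m=1$ and $\xi_k<1$ for $m\ge2$. The residual vanishes, and MINRES stops, when
$m$ is the number of distinct eigenvalues present in $u_k$.

A \emph{run} is a sequence $u_0,u_1,\ldots$ obtained with any step numbers
$m_k\ge2$. It ends if $\theta_k$ is an eigenvalue, and our statements refer to
the steps that are carried out. A run is \emph{admissible} if (\ref{tol}) holds
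for all $k$. It is \emph{standard} if each $m_k$ is the smallest number for
which (\ref{tol}) holds. Here $c>0$, and for $\alpha=0$ we require
$\xi:=1-c\in(0,1)$. Unless stated otherwise,
$$
0\le\alpha<2,\qquad p=2-\alpha/2 .
$$

Let $\phi_k=\angle(u_k,x)$. Up to a unimodular factor,
$u_k=x\cos\phi_k+e_k\sin\phi_k$ with a unit vector $e_k\perp x$. Then
$\theta_k=e_k^*Ae_k\sin^2\phi_k$ and
$\|r_k\|^2=\|Ae_k\|^2\sin^2\phi_k-\theta_k^2\ge\|Ae_k\|^2\sin^2\phi_k\cos^2\phi_k$.
Hence
\begin{equation}\label{basic}
|\theta_k|\le L\sin^2\phi_k,\qquad |\theta_k|\le\|r_k\|\tan\phi_k,\qquad
g\sin\phi_k\cos\phi_k\le\|r_k\|\le L\sin\phi_k .
\end{equation}
If $\lambda$ is an extreme eigenvalue, then also $|\theta_k|\ge g\sin^2\phi_k$.

For $\xi_k>0$, let $\psi_k=\angle(d_k,x)$, let $f_k\sin\psi_k$ be the component
of $d_k$ orthogonal to $x$, and let $\varphi_k=\angle(f_k,B_ke_k)$.

\begin{theorem}{\rm\cite[Theorems 5 and 6]{jia}}\label{thjia}
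Assume that $\cos\varphi_k$ is bounded away from zero uniformly in $k$. Then
an admissible run converges locally cubically if $\alpha=0$, quadratically if
$\alpha=1$, and linearly if $\alpha=2$ and $c$ is large enough.
\end{theorem}

\section{Convergence of the inexact RQI with MINRES}\label{secminres}

It is convenient to measure the inner residual by the angle
$\chi_k=\arcsin\xi_k$. The upper bounds below are of the same kind as those in
\cite{smit,eshof}. The lower bound and (\ref{vac}) are specific to MINRES.

\begin{theorem}\label{thtwo}
Let $0<|\theta_k|\le g/2$. Then
\begin{equation}\label{lower}
\tan\phi_{k+1}\ge\frac{|\theta_k|}{L+|\theta_k|}\tan|\chi_k-\phi_k| .
\end{equation}
If $\chi_k+\phi_k<\pi/2$, then
\begin{equation}\label{upper}
\tan\phi_{k+1}\le\frac{|\theta_k|}{g-|\theta_k|}\tan(\chi_k+\phi_k),\qquad
\|r_{k+1}\|\le\frac{|\theta_k|}{\cos(\chi_k+\phi_k)},
\end{equation}
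and if in addition $\xi_k>0$, then
\begin{equation}\label{vac}
\cos\varphi_k\le\frac{2\beta\sin\phi_k}{\cos(\chi_k+\phi_k)} .
\end{equation}
\end{theorem}

\begin{proof}
The vector $v=B_kw_{k+1}$ is the orthogonal projection of $u_k$ onto
$B_k\mathcal K_m(A,u_k)$. So $\angle(v,u_k)=\chi_k$ and
$\angle(d_k,u_k)=\pi/2-\chi_k$. The triangle inequality for angles gives
$$
|\chi_k-\phi_k|\le\angle(v,x)\le\chi_k+\phi_k,\qquad
\psi_k\ge\pi/2-\chi_k-\phi_k .
$$
Now $B_k^{-1}$ divides the length of the $x$-component of $v$ by $|\theta_k|$,
and that of the orthogonal component by a number in
$[g-|\theta_k|,L+|\theta_k|]$. This proves the bounds for $\tan\phi_{k+1}$.
Next, $\|r_{k+1}\|\le\|B_ku_{k+1}\|=\|v\|/\|w_{k+1}\|$ and
$\|w_{k+1}\|\ge|x^*v|/|\theta_k|$, which completes (\ref{upper}).

Finally, $d_k$ is orthogonal to
$B_ku_k=-\theta_kx\cos\phi_k+B_ke_k\sin\phi_k$. Therefore
$$
\|B_ke_k\|\sin\phi_k\sin\psi_k\cos\varphi_k\le|\theta_k|\le L\sin^2\phi_k .
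$$
As $\|B_ke_k\|\ge g/2$ and $\sin\psi_k\ge\cos(\chi_k+\phi_k)$, we get (\ref{vac}).
\end{proof}

{\bf Remark 1}. Condition (\ref{tol}) implies
$\cos^2\chi_k\ge c\|r_k\|^\alpha$. So (\ref{vac}) gives
$\cos\varphi_k=O(\phi_k^{1-\alpha/2})$. For $\alpha<2$, the assumption of
Theorem~\ref{thjia} thus fails in every convergent admissible run with
infinitely many $\xi_k>0$.

{\bf Remark 2}. For an extreme eigenvalue $|\theta_k|\asymp\phi_k^2$. A
convergent run then satisfies $\phi_{k+1}=O(\phi_k^3)$ \emph{if and only if}
the residual norms actually attained satisfy $\xi_k=O(\|r_k\|)$.

{\bf Remark 3}. For $\alpha=2$ and $c>2/g^2$, (\ref{basic}) and (\ref{upper})
give $\phi_{k+1}=O(\phi_k)$ and
$$
\|r_{k+1}\|\le\frac{1+o(1)}{g\sqrt{2c}-1}\,\|r_k\|,
$$
hence local linear convergence. The corresponding requirement in \cite{jia} is
$c>48\beta^3/(g^2\inf_k\cos\varphi_k)$.
\medskip

To go further we introduce coordinates. Each $u_k$ is a real polynomial in $A$
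applied to $u_0$. So there are unit eigenvectors $x_j$ for the $t_j$,
independent of $k$, such that $u_k$ is a multiple of
$$
y=x+\sum_{j=1}^Ny_jx_j,\qquad y_j\in\mathbb R,
$$
whenever $\phi_k<\pi/2$. When considering one step, we drop $k$ and mark the
next iterate by a prime. Put $z_j=y_j^2$, $\Sigma=1+\sum z_j$ and
$\tau_j=t_j-\theta$. Then $\tan^2\phi=\sum z_j$ and $\theta=\sum t_jz_j/\Sigma$.

\begin{lemma}\label{stag}
Let $\phi$ be small. If at least $m$ of the $z_j$ are $\ge\delta>0$, then
after $m$ MINRES steps $1-\xi_k^2\le C\phi^4/\delta$, where $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Write $w=q(A)u$ with $\deg q<m$, and let $\sigma=\|Bw\|=\cos\chi$. At $m$
distinct eigenvalues we have $|q(t_j)|=O(\sigma/\sqrt\delta)$, so
interpolation gives $|q(0)|=O(\sigma/\sqrt\delta)$. Also
$\sigma^2=u^*Bw\le|\theta q(0)|+\sigma\sin\phi$. Thus
$\sigma=O(\phi^2/\sqrt\delta+\phi)$, and the claim follows from
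$\sqrt\delta\le\tan\phi$.
\end{proof}

The last step before MINRES terminates can be computed explicitly.

\begin{lemma}\label{last}
Let $S=\{j:z_j>0\}$ have $m\ge2$ elements, and for $j\in S$ put
$$
\ell_j=\prod_{i\in S\setminus\{j\}}\frac{t_i}{t_i-t_j},\quad
\eta=\sum_{i\in S}\frac{\ell_i}{\tau_i},\quad
G=\sum_{i\in S}\frac{\ell_i^2}{\tau_i^2z_i},\quad
\Gamma_j=1+\theta^2G-\frac{\ell_j\theta(1+\theta\eta)}{\tau_jz_j}.
$$
If $\eta\ne\theta G$, then $m$ MINRES steps give
\begin{equation}\label{map}
\xi_k^2=\frac{(1+\theta\eta)^2}{\Sigma\,(1+\theta^2G)},\qquad
y_j'=\frac{y_j\Gamma_j}{\tau_j(\eta-\theta G)}\quad(j\in S).
\end{equation}
\end{lemma}

\begin{proof}
Let $h=x/\theta+\sum_{j\in S}\ell_jx_j/(\tau_jy_j)$. For $\deg q<m$, Lagrange
interpolation gives $h^*Bq(A)y=-q(0)+\sum\ell_jq(t_j)=0$. So $h$ spans the
orthogonal complement of $B\mathcal K_m(A,y)$ in the span of $x$ and the $x_j$,
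$j\in S$. We have $h^*y=\theta^{-1}+\eta$ and $\|h\|^2=\theta^{-2}+G$, which
gives $\xi_k$. The projection of $y$ onto $B\mathcal K_m(A,y)$ is
$$
y-\frac{h^*y}{\|h\|^2}h=\frac1{1+\theta^2G}
\Big(\theta(\theta G-\eta)x+\sum_{j\in S}y_j\Gamma_jx_j\Big).
$$
Applying $B^{-1}$ gives $y_j'$.
\end{proof}

We can now determine the local order and its constant. Let
$\kappa=\xi/\sqrt{1-\xi^2}$ if $\alpha=0$, and $\kappa=1/\sqrt{2c}$ if $\alpha>0$.

\begin{theorem}\label{thorder}
Put $C_\alpha=\kappa L^{1-\alpha/2}/g$. Every admissible run satisfies
\begin{equation}\label{order}
\phi_{k+1}\le(C_\alpha+o(1))\,\phi_k^{\,2-\alpha/2}\qquad(\phi_k\to0),
\end{equation}
where the $o(1)$ term is bounded in terms of $\phi_k,g,L,c,\alpha$ only. For
every $A$ with $N\ge2$, the standard runs satisfy
$$
\limsup_{u_0\to x}\ \phi_1/\phi_0^{\,2-\alpha/2}=C_\alpha .
$$
\end{theorem}

\begin{proof}
Condition (\ref{tol}) says that $\chi\le\bar\chi:=\arcsin(1-c\|r\|^\alpha)$,
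and $\tan\bar\chi\sim\kappa\|r\|^{-\alpha/2}$. Both $\phi\tan\bar\chi$ and
$\phi/\tan\bar\chi$ tend to zero, so $\tan(\bar\chi+\phi)\sim\tan\bar\chi$. By
(\ref{basic}),
$$
|\theta|\,\|r\|^{-\alpha/2}\le\|r\|^{1-\alpha/2}\tan\phi
\le(1+o(1))L^{1-\alpha/2}\phi^p .
$$
Now (\ref{upper}) gives (\ref{order}).

For the converse, number the eigenvalues so that $|t_1|=L$ and $|t_2|=g$. Take
$S=\{1,2\}$, $z_1=\epsilon$ and $z_2=\omega\epsilon^p$, with $\omega>0$ fixed
and $\epsilon\to0$. Then
$$
\phi^2\sim\epsilon,\qquad|\theta|\sim L\epsilon,\qquad\|r\|\sim L\phi,\qquad
G\sim\ell_2^2/(g^2z_2).
$$
By Lemma~\ref{last}, two steps give $\cot^2\chi=\theta^2G+O(\epsilon)$, which
is asymptotic to a constant times $\epsilon^{\alpha/2}/\omega$. For any
$\vartheta\in(0,1)$ we can therefore choose $\omega$ so that
$\tan\chi\sim\vartheta\tan\bar\chi$. The standard run then takes $m_0=2$. Since
$|\theta G|\to\infty$ and $\Gamma_2\sim-\ell_2\theta/(t_2z_2)$, (\ref{map}) yields
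$$
\tan\phi'\ge|y_2'|\sim\frac1{g\sqrt G}\sim\frac{|\theta|\tan\chi}{g}
\sim\vartheta C_\alpha\phi^p .
$$
Let $\vartheta\to1$.
\end{proof}

For an extreme eigenvalue, convergence needs no tolerance at all. The proof
uses the link between Galerkin inner solves and the Jacobi--Davidson correction
equation \cite{se}, and the classical relation between Galerkin and minimal
residual iterates \cite{ppv}. Related estimates for other methods with finitely
many inner steps are given by Knyazev \cite[\S4.2]{knyazev}.

\begin{theorem}\label{thlinear}
Let $\lambda=0$ be the smallest eigenvalue, and let $\theta_0<g/2$. Then every
run satisfies
$$
\theta_{k+1}\le\Big(1-(1-q_k^2)\frac{g-2\theta_k}{g-\theta_k}\Big)\theta_k,
\qquad q_k=\frac{L-g+2\theta_k}{L+g-2\theta_k}.
$$
Thus $\theta_k$ decreases to $\lambda$, and
$\limsup\theta_{k+1}/\theta_k\le\big(\frac{\beta-1}{\beta+1}\big)^2$.
\end{theorem}

\begin{proof}
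Let $0<\theta<g/2$, and let $\hat B$ be the compression of $B$ to $u^\perp$.
For a unit vector $f\perp u$, the sum $u^*Au+f^*Af$ is at least the sum $g$ of
the two smallest eigenvalues. So the spectrum of $\hat B$ lies in
$[g-2\theta,L]$. Put $s_*=\hat B^{-1}r$ and $D=\|s_*\|_{\hat B}^2$, where
$\|s\|_{\hat B}^2=s^*\hat Bs$. Let $s_1,\ldots,s_{m-1}$ be the conjugate
gradient iterates for $\hat Bs=r$, started from zero. They satisfy
$r^*s_l=\|s_l\|_{\hat B}^2>0$ and, by the steepest descent bound \cite{saad},
\begin{equation}\label{cg}
\|s_l\|_{\hat B}^2\le D,\qquad\|s_l-s_*\|_{\hat B}^2\le q^2D .
\end{equation}

The vectors $u$ and $\tilde w_l=(s_l-u)/(r^*s_l)$ span $\mathcal K_m(A,u)$.
From $Bs_l=\hat Bs_l+(r^*s_l)u$ we get
$h_l:=u-B\tilde w_l=(r-\hat Bs_l)/(r^*s_l)$. Hence $u,r,h_1,\ldots,h_{m-1}$ are
mutually orthogonal, and only $h_{m-1}$ can vanish. The residual of
$w=\gamma u+\sum\omega_l\tilde w_l$ is
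$$
u-Bw=-\gamma r+\Big(1-\sum\omega_l\Big)u+\sum\omega_lh_l .
$$
At the minimum of its norm, $\gamma=0$ and the $\omega_l$ are nonnegative and
not all zero. So $u'$ is a multiple of $u-s$, where $s$ is a convex combination
of the $s_l$. In particular $s$ satisfies (\ref{cg}).

For every $s\perp u$ we have $(u-s)^*B(u-s)=\|s-s_*\|_{\hat B}^2-D$. The choice
$u-s=x/\cos\phi$ shows that $D\ge\theta$. For the $s$ found above we obtain
$$
\theta-\theta'=\frac{D-\|s-s_*\|_{\hat B}^2}{1+\|s\|^2}
\ge\frac{(1-q^2)D}{1+D/(g-2\theta)}
\ge(1-q^2)\frac{g-2\theta}{g-\theta}\,\theta .
$$
The resulting contraction factor is less than one and increases with $\theta$,
which gives the last two assertions.
\end{proof}

\section{Cubic convergence for generic starting vectors}\label{seccubic}

The worst starting vectors in Theorem~\ref{thorder} have a component of size
$\phi_0^p$. If no nonzero component is this small, convergence is cubic.

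\begin{theorem}\label{thcubic}
Let $0\le\alpha<2$. There are $C,\phi_*>0$, depending only on $A,c,\alpha$,
with the following property. Suppose that $\phi_0\le\phi_*$ and that the
coordinates of $u_0$ satisfy
\begin{equation}\label{bal}
y_j=0\quad\mbox{or}\quad|y_j|\ge C\tan^p\phi_0\qquad(j=1,\ldots,N).
\end{equation}
Then every admissible run has $\xi_k=0$ and
$\tan\phi_{k+1}\le2\beta\tan^3\phi_k$ for all $k$.
\end{theorem}

\begin{proof}
Suppose that $u_k$ satisfies the hypotheses and has $N'$ nonzero $y_j$. If
$m\le N'$, Lemma~\ref{stag} gives $1-\xi_k=O(C^{-2}\phi^\alpha)$. For large $C$
this contradicts (\ref{tol}), because $\|r\|\asymp\phi$. So $m=N'+1$, the solve
is exact, and $y_j'=-\theta y_j/\tau_j$. Since $g/2\le|\tau_j|\le\beta g$, we
get $\tan\phi'\le2\beta\tan^3\phi$, and each ratio $|y_j|/\tan\phi$ is divided
by at most $2\beta$. Meanwhile $\tan^{p-1}\phi$ is multiplied by at most
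$(2\beta\tan^2\phi_*)^{p-1}$, which is below $1/(2\beta)$ for small $\phi_*$.
Hence $u_{k+1}$ satisfies the hypotheses too.
\end{proof}

{\bf Remark 4}. For \emph{every} fixed direction $e_0$, condition (\ref{bal})
holds once $\phi_0$ is small enough. For a uniformly distributed $e_0$, it
fails with probability $O(\phi_0^{1-\alpha/2})$. The proof of
Theorem~\ref{thorder} shows that the exponent $p$ in (\ref{bal}) cannot be
increased.
\medskip

If (\ref{bal}) fails, inexact steps may occur. We show next that they
generically restore (\ref{bal}). Call $A$ \emph{nonresonant} if
\begin{equation}\label{nonres}
\prod_{l\in S}(1-t_j/t_l)\ne1\quad\mbox{for all $j$ and all nonempty }
S\subseteq\{1,\ldots,N\}\setminus\{j\}.
\end{equation}
This holds for almost all $(t_1,\ldots,t_N)$.

\begin{theorem}\label{thgeneric}
Let $\alpha<4-2\sqrt3$, or let $\alpha<2$ and $A$ be nonresonant. Given any
$a_1,\ldots,a_N>0$, consider the starting vectors with
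$z_j=\zeta_j\epsilon^{a_j}$. For almost every $\zeta\in(0,\infty)^N$ and all
sufficiently small $\epsilon>0$, every admissible run has $\xi_k=0$ for
$k\ge k_0$ and converges cubically. The index $k_0$ depends only on $\alpha$
and $\max a_j/\min a_j$.
\end{theorem}

The proof follows the exponents $a_j$ through the iteration. The use of
valuations for such a purpose is familiar in dynamics; see, e.g., \cite{fj}.

Put $t_0=0$, $z_0=1$ and $a_0=0$. For $I\subseteq\{0,\ldots,N\}$, let
$z_I=\prod_{i\in I}z_i$, $a_I=\sum_{i\in I}a_i$ and
$\pi_I(t)=\prod_{i\in I}(t_i-t)$, and let $\Delta_I$ be the Vandermonde
determinant of the $t_i$, $i\in I$. MINRES computes $w=q(A)u$, where $q$
minimizes $\sum_{i=0}^Nz_i(1-(t_i-\theta)q(t_i))^2$ subject to $\deg q<m$. By
Cramer's rule and the Cauchy--Binet formula, a least squares solution is the
average of the solutions of the square subsystems, weighted by their squared
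determinants \cite{bt}. Here the subsystem $I$ has weight
$z_I\Delta_I^2\pi_I(\theta)^2$, and its solution satisfies
$1-(t-\theta)q(t)=\pi_I(t)/\pi_I(\theta)$. So for $2\le m\le N+1$ one outer
step is the rational map $z'=F_m(z)$ given by
\begin{equation}\label{Q}
z_j'=z_j\frac{Q(t_j)^2}{Q(0)^2},\qquad
Q(t)=\sum_{|I|=m}z_I\Delta_I^2\,\pi_I(\theta)\,
\frac{\pi_I(\theta)-\pi_I(t)}{t-\theta}.
\end{equation}

For a nonzero polynomial $P(z)$, let its \emph{value} $v_a(P)$ be the minimum
of $\nu\cdot a$ over its monomials $z^\nu$. Extend this by
$v_a(P_1/P_2)=v_a(P_1)-v_a(P_2)$. Values are continuous in $a$ and add under
multiplication. The value of a sum is at least the least value of its terms,
with equality if that is attained only once. For a nonzero rational function
$R$ and almost every $\zeta$, we have
\begin{equation}\label{size}
R(\zeta_1\epsilon^{a_1},\ldots,\zeta_N\epsilon^{a_N})\asymp\epsilon^{v_a(R)}
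\qquad(\epsilon\to0),
\end{equation}
since the leading coefficients of the numerator and denominator are nonzero
polynomials in $\zeta$.

\begin{lemma}\label{trop}
Let $a\in(0,\infty)^N$ and $a_j'=v_a(z_j')$, where $z'=F_m(z)$. Let $\mu,M$ be
the smallest and largest entries of $a$, and $\mu',M'$ those of $a'$. Then
\begin{equation}\label{spread}
\mu'\ge\mu,\qquad M'\le\max\{\mu'+M-\mu,\ 3\mu\},
\end{equation}
and $3\mu$ can be omitted if $A$ is nonresonant. Moreover,
$v_a(R\circ F_m)=v_{a'}(R)$ for every nonzero rational function $R$.
\end{lemma}

\begin{proof}
By continuity and renumbering, we may assume that $a_1<\cdots<a_N$ are linearly
independent over $\mathbb Q$. Note that $v_a(\theta)=a_1$ and $v_a(\tau_j)=0$
for $j\ge1$. If $m=N+1$, then $a_j'=a_j+2a_1$, and (\ref{spread}) holds without
the term $3\mu$.

Let $m\le N$ and $s=a_1+\cdots+a_{m-1}$. The term $I$ of $Q(t_j)$ has value
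$$
\begin{array}{ll}
a_I+a_1&\mbox{if $0\in I$, and $j=0$ or $j\notin I$},\\
a_I+2a_1&\mbox{if $0\in I$ and $j\in I\setminus\{0\}$},\\
\mbox{at least }a_I\ge s+a_m&\mbox{if $0\notin I$}.
\end{array}
$$
For $j=0$ and for $j\ge m$, the least value is $s+a_1$, attained only by
$I_0=\{0,\ldots,m-1\}$. Hence $a_j'=a_j$ for $j\ge m$.

For $1\le j<m$, the least value in the first class is $s+a_m-a_j+a_1$, attained
only by $\{0,\ldots,m\}\setminus\{j\}$. In the second class it is $s+2a_1$,
attained only by $I_0$. These two numbers differ by independence. If $j\ge2$,
the first is less than $s+a_m$. Therefore
\begin{equation}\label{refl}
a_j'=\min\{a_j+2a_1,\ 2a_m-a_j\}\qquad(2\le j<m).
\end{equation}

For $j=1$ we get (\ref{refl}) with $\ge$ in place of equality, because the
terms $\{1,\ldots,m\}$ and $\{0,2,\ldots,m\}$ have the same leading monomial
$z_1\cdots z_m$. By (\ref{Q}), the ratio of their leading coefficients is
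$-\prod_{l=2}^m(1-t_1/t_l)$. So under (\ref{nonres}) they do not cancel, and
(\ref{refl}) holds for $j=1$. For an arbitrary $A$, set $z_m=\cdots=z_N=0$ in
the polynomial $\Sigma^{2m}Q(t_1)$. This only deletes monomials, and it leaves
just the term $I_0$, of value $s+2a_1$. Thus $v_a(Q(t_1))\le s+2a_1$, that is,
$a_1'\le3a_1$.

It follows that $\mu'\ge\min\{3a_1,a_m\}\ge\mu$. For $j\ge2$, and for $j=1$ in
the nonresonant case, we have both $a_j'\le a_j+2a_1\le3a_1+M-\mu$ and
$a_j'\le a_m+|a_j-a_m|\le a_m+M-\mu$. This proves (\ref{spread}).

Finally, (\ref{Q}) shows that $a'=Ea$ for an integer matrix $E$ congruent to
the identity modulo $2$. Its determinant is odd, so the entries of $a'$ are
again independent over $\mathbb Q$. Distinct monomials in $z'$ therefore have
distinct values. This gives the last assertion for polynomials, and hence for
their quotients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thgeneric}]
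Let $\rho_0=\max a_j/\min a_j$, and choose $k_0$ with
$1+(\rho_0-1)p^{-k_0}<p$. There are finitely many sequences
$(m_0,\ldots,m_{k_0-1})$. Each defines exponents
$a^{(0)}=a,a^{(1)},\ldots,a^{(k_0)}$ by Lemma~\ref{trop}, with extreme entries
$\mu_k$ and $M_k$. By the last assertion of that lemma, the quantities $z_j$,
$\theta$ and $Q(0)$ at each of these steps are nonzero rational functions of
the initial $z$, and $z_j$ at step $k$ has value $a_j^{(k)}$. Fix a $\zeta$ for
which (\ref{size}) holds for all these finitely many functions. Then
$\phi_k^2\asymp\epsilon^{\mu_k}$.

By (\ref{order}), a sequence with $\mu_{k+1}<p\mu_k$ for some $k$ is not
admissible for small $\epsilon$. For the other sequences, (\ref{spread}) shows
that $\rho_k=M_k/\mu_k$ satisfies
$$
\rho_{k+1}\le\max\{1+(\rho_k-1)/p,\ 3/p\},\qquad\mbox{so}\qquad
\rho_k\le\max\{1+(\rho_0-1)p^{-k},\ 3/p\}.
$$
The term $3/p$ is absent in the nonresonant case, and $\alpha<4-2\sqrt3$ means
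exactly that $3/p<p$. In either case $\rho_{k_0}<p$. So $u_{k_0}$ satisfies
(\ref{bal}) for small $\epsilon$, and Theorem~\ref{thcubic} applies.
\end{proof}

\section{Runs that do not converge cubically}\label{secslow}

Theorem~\ref{thorder} exhibits single slow steps. We now construct runs in
which every step is slow. The first result shows that the cubic part of
Theorem~\ref{thjia} is false without its assumption, however small the fixed
tolerance is.

\begin{theorem}\label{thquad}
Let $\alpha=0$. Suppose that $A$ has eigenvalues $t_1,t_2,t_3$ of one sign with
$|t_1|<|t_2|<|t_3|<(1+\xi)|t_1|$. Then there are starting vectors arbitrarily
close to $x$ whose standard runs are infinite, converge, and satisfy
$\phi_{k+1}\asymp\phi_k^2$.
\end{theorem}

An example is $A={\rm diag}(0,21,22,23)$ with $\xi=0.1$. By the pigeonhole
principle, the hypothesis holds for every $A$ with
$N>4(1+\log\beta/\log(1+\xi))$.

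\begin{proof}
We use Lemma~\ref{last} with $S=\{1,2,3\}$. The hypothesis gives
$\ell_1,\ell_3>\xi^{-2}$. Fix $\delta>0$ with
$\min\{\ell_1,\ell_3\}-\delta>\xi^{-2}$. For $\{i,l\}=\{1,3\}$, define
$$
X_i(z)=1+\frac{\ell_l^2t_i^2z_i^2}{t_l^2z_l},\qquad
\mathcal R_i=\{z:\ 0<z_i\le\epsilon_0,\ \ z_i^{3/2}\le z_2\le z_i^{6/5},\ \
|X_i(z)-\ell_i|\le\delta\}.
$$
The following estimates hold uniformly on $\mathcal R_i$ as $\epsilon_0\to0$.
We have $z_l\asymp z_i^2$, $\phi^2\sim z_i$, $\theta\sim t_iz_i$ and
$1+\theta^2G=X_i+o(1)$. Two MINRES steps give $1-\xi_k^2=O(z_i^{1/2})$ by
Lemma~\ref{stag}. Three steps give $\xi_k^2=1/X_i+o(1)<\xi^2$. So on
$\mathcal R_i$ the standard run applies the continuous map (\ref{map}). Moreover,
$$
\eta-\theta G\asymp1/z_i,\qquad\Gamma_l\asymp z_i/z_l,\qquad
\Gamma_2\asymp z_i/z_2,\qquad\Gamma_i=X_i-\ell_i+o(1),
$$
and therefore
\begin{equation}\label{image}
z_l'\asymp z_i^2,\qquad z_2'\asymp z_i^4/z_2,\qquad z_i'\asymp z_i^3\Gamma_i^2 .
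\end{equation}
Since $z_i^{14/5}\le z_i^4/z_2\le z_i^{5/2}$, the point $z'$ satisfies the
first two conditions defining $\mathcal R_l$. As for the third, when
$\Gamma_i\ne0$ we have
\begin{equation}\label{Xnew}
X_l(z')-1\asymp z_i/\Gamma_i^2 .
\end{equation}

Call a path in $\mathcal R_i$ a \emph{crossing} if it starts on
$X_i=\ell_i-\delta$ and ends on $X_i=\ell_i+\delta$. Along a crossing,
$\Gamma_i$ goes from below $-\delta/2$ to above $\delta/2$. By (\ref{Xnew}),
$X_l(z')$ starts at $1+o(1)<\ell_l-\delta$ and tends to infinity at the first
zero of $\Gamma_i$. Hence a closed subpath is mapped onto a crossing of
$\mathcal R_l$.

Start with a crossing of $\mathcal R_1$, obtained by varying $z_3$ alone.
Repeating the argument gives nested nonempty compact parameter intervals. A
point in their intersection has a run that alternates between $\mathcal R_1$
and $\mathcal R_3$ forever. By (\ref{image}), $\phi_{k+1}\asymp\phi_k^2$.
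\end{proof}

The next example shows that the quadratic part of Theorem~\ref{thjia} is also
false without its assumption, even on an open set. It also shows that the
number $4-2\sqrt3$ in Theorem~\ref{thgeneric} is best possible.

\begin{theorem}\label{thsqrt}
Let $A={\rm diag}(-\sqrt2,-1,0,1,\sqrt2)$ and
$4-2\sqrt3<\alpha<2\sqrt3-2$, for instance $\alpha=1$. For every $c>0$ there is
an open set of starting vectors, with $x$ in its closure, whose standard runs
are infinite, converge, and satisfy
$$
\phi_{k+2}\asymp\phi_k^3 .
$$
For this $A$, the conclusion of Theorem~\ref{thgeneric} fails for every
$\alpha\in(4-2\sqrt3,2)$.
\end{theorem}

\begin{proof}
Let $i,l$ index the eigenvalues $\pm1$ in either order, and let $+,-$ index
$\pm\sqrt2$. In Lemma~\ref{last} we have $\ell_i=\ell_l=1$ and $\ell_\pm=-1/2$.
Describe $z$ by the four parameters
$$
\epsilon=z_i,\qquad b=\frac{\log z_l}{\log z_i},\qquad
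H=\sqrt2\,t_i\frac{z_--z_+}{\sqrt{z_+z_-}},\qquad
Y=\frac{z_l\sqrt{z_+z_-}}{z_i^3}.
$$
Choose $\delta>0$ so that $|\log(b/\sqrt3)|\le2\delta$ implies
$1.7\le b\le1.8$ and $4-2b<\alpha<2b-2$. Consider the region where $\epsilon$
is small and
\begin{equation}\label{region}
|\log(b/\sqrt3)|\le2\delta,\qquad|H-2|\le1/2,\qquad1/4\le Y\le1 .
\end{equation}
There $z_\pm\asymp\epsilon^{3-b}$. Write $\approx$ for equality up to a factor
$1+O(\epsilon^{1/5})$. Then $\theta\approx t_iz_i$ and $G\approx1/z_l$. Three
MINRES steps give $1-\xi_k=O(\epsilon^{b-1})$ by Lemma~\ref{stag}, and four
give $1-\xi_k\asymp\epsilon^{2-b}$ by (\ref{map}). Since
$\|r\|^\alpha\asymp\epsilon^{\alpha/2}$, the standard run takes four steps.

For $j\ne i$ we have $\Gamma_j\approx-\ell_j\theta/(t_jz_j)$. In $\Gamma_i$ the
leading terms cancel, because $\ell_i=1$:
$$
\Gamma_i=\theta^2G+\sqrt2\,t_i\frac{z_--z_+}{z_i}+\frac{z_l}{z_i}+O(\epsilon)
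\approx\frac{z_i^2}{z_l}(1+HY).
$$
As $\eta-\theta G\approx-t_iz_i/z_l$, (\ref{map}) gives
\begin{equation}\label{image2}
z_l'\approx z_l,\qquad z_\pm'\approx\frac{z_l^2}{16z_\pm},\qquad
z_i'\approx z_i^3(1+HY)^2 .
\end{equation}
With the roles of $i$ and $l$ exchanged, the new parameters are
$$
\epsilon'\approx\epsilon^b,\qquad
b'=\frac3b+O\Big(\frac1{|\log\epsilon|}\Big),\qquad
H'=H+O(\epsilon^{1/5}),\qquad Y'\approx\frac{(1+HY)^2}{16Y}.
$$
On (\ref{region}) the last fraction lies in $[3/8,61/64]$, so
$Y'\in[1/4,1]$. The changes of $|\log(b/\sqrt3)|$ and of $H$ are
$O(1/|\log\epsilon|)$. Since $\epsilon'\le\epsilon^{3/2}$, their sums along the
run are $O(1/|\log\epsilon_0|)$, where $\epsilon_0$ is the initial $\epsilon$.
By induction, a run stays in (\ref{region}) forever if it starts in the open set
where $\epsilon_0$ is small, $|\log(b/\sqrt3)|<\delta$, $|H-2|<1/4$ and
$1/4<Y<1$. By (\ref{image2}), $\epsilon_{k+2}\asymp\epsilon_k^3$, which is the
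first claim.

For $a_i=1$, $a_l=\sqrt3$ and $a_\pm=3-\sqrt3$, this set contains the points
$z_j=\zeta_j\epsilon^{a_j}$ for an open set of $\zeta$ and all small
$\epsilon$. The runs remain admissible when $\alpha$ is increased. This proves
the second claim.
\end{proof}

These examples use special starting vectors. For large matrices, slow
convergence is the rule at all moderate accuracies. Let $\lambda=0$ be the
smallest eigenvalue, let $g<L$, and let
$\nu(J)=\sum_{t_j\in J}z_j/\sum_jz_j$ be the spectral measure of $e_0$. Suppose
that for some $D,s\ge1$ and $h>0$,
\begin{equation}\label{dens}
D^{-1}|J|^{s}\le\nu(J)\le D|J|^{1/s}\quad
\mbox{for all intervals $J\subseteq[g,L]$ with $|J|\ge h$}.
\end{equation}
For example, equally spaced $t_j$ and comparable $z_j$ give $s=1$ and $h=O(1/N)$.

\begin{theorem}\label{thlarge}
Under {\rm(\ref{dens})} there are $C,\phi_*>0$, depending only on
$g,L,D,s,c,\alpha$, such that the standard run with $\phi_0\le\phi_*$ satisfies
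$$
|\log\phi_k|^{-C}\phi_k^{\,2-\alpha/2}\le\phi_{k+1}\le C\phi_k^{\,2-\alpha/2}
\qquad\mbox{as long as }\phi_k\ge\exp(-h^{-1/C}).
$$
\end{theorem}

\begin{proof}
The upper bound is (\ref{order}). It shows that $\Lambda_k=|\log\phi_k|$ grows
at least geometrically. The polynomial
$\frac t{\theta_k}\big(\frac{L-t}{L-\theta_k}\big)^{m-1}$ equals $1$ at
$\theta_k$ and $0$ at $0$. So its maximum on $[g,L]$ bounds the residual norm
after $m$ steps. As $g\sin^2\phi_k\le\theta_k\le g/2$, we get
$m_k=O(\Lambda_k)$. Hence $m_0+\cdots+m_k\le d$ for some $d\asymp\Lambda_k$.

Let $f$ be a real polynomial with $\deg f\le d$ and $\max_{[g,L]}|f|=1$. By
Markov's inequality, $|f|\ge1/2$ on a subinterval of length $(L-g)/(4d^2)$. So
(\ref{dens}) gives $\int f^2d\nu\ge c_1d^{-2s}$. Take $\delta=c_2d^{-2s^2}$
with $c_2$ small. By (\ref{dens}) again, any interval of length $2\delta$
carries at most half of this integral. Both lengths exceed $h$ in the stated
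range of $\phi_k$, if $C$ is large. Therefore
\begin{equation}\label{unc}
\|(A-\vartheta I)f(A)e_0\|\ge\frac{\delta}{\sqrt2}\|f(A)e_0\|
\qquad(\vartheta\in\mathbb R,\ \deg f\le d).
\end{equation}

Write the Lanczos vectors at outer iteration $k$ as $P_l(B_k)u_k$, where
$P_0=1$, $P_{-1}=0$ and
$$
b_lP_l(t)=(t-\gamma_l)P_{l-1}(t)-b_{l-1}P_{l-2}(t).
$$
Here $\gamma_1=0$, $b_1=\|r_k\|$ and $\gamma_l^2+b_{l-1}^2\le L^2$. Let
$m=m_k$. The $m\ge2$ orthonormal Ritz vectors from $\mathcal K_m(A,u_k)$ have
residual norms at most $b_m$. At least one of them has a projection on
$x^\perp$ of norm $\ge1/\sqrt2$. This projection has the form $f(A)e_0$ with
$\deg f\le d$, so (\ref{unc}) gives $b_m\ge\delta/2$.

The possible residuals after $j$ steps are $\sum_{l\le j}\omega_lP_l(B_k)u_k$
with $\sum\omega_lP_l(0)=1$. By the Cauchy--Schwarz inequality, the angle
$\chi^{(j)}$ reached by MINRES after $j$ steps satisfies
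$$
\cot^2\chi^{(j)}=\sum_{l=1}^jP_l(0)^2 .
$$
If $m=2$, then $\cot\chi_k=\|r_k\|/b_2$. If $m\ge3$, the recurrence gives
$|P_m(0)|\le(L/b_m)\cot\chi^{(m-1)}$. Also
$\cot\chi^{(m-1)}=O(\phi_k^{\alpha/2})$, because step $m-1$ violates
(\ref{tol}). In both cases $\chi_k\ge\chi_*$, where
$\tan\chi_*=c_3\delta\phi_k^{-\alpha/2}$. Since
$\delta\asymp\Lambda_k^{-2s^2}$, both $\phi_k\tan\chi_*$ and
$\phi_k/\tan\chi_*$ are small. Thus $\tan(\chi_k-\phi_k)\ge\frac12\tan\chi_*$,
and (\ref{lower}) gives $\phi_{k+1}\ge c_4\delta\phi_k^p$.
\end{proof}

{\bf Remark 5}. The published data fit this picture. For BCSPWR08 with
$\xi=0.1$, Table~1 of \cite{jia} reports
$\sin\phi_k=0.1134$, $0.0049$, $2.4\times10^{-6}$, $2.7\times10^{-13}$ and
$\xi_k=0.0707$, $0.0784$, $0.0863$. The quotients
$\sin\phi_{k+1}/(\xi_k\sin^2\phi_k)$ are about $5.4$, $1.3$ and $0.54$, of
moderate size as Theorem~\ref{thtwo} predicts. The quotients
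$\sin\phi_{k+1}/\sin^3\phi_k$ are about $3.4$, $20$ and $2\times10^4$.

\section{Concluding remarks}\label{conc}

Under $\xi_k\le1-c\|r_k\|^\alpha$ with $0\le\alpha<2$, the order that the
inexact RQI with MINRES guarantees is exactly $2-\alpha/2$. Generic starting
vectors give cubic convergence, but only because the inner solves become exact.
For a large problem, a fixed tolerance should therefore be expected to give
quadratic convergence. For an extreme eigenvalue, cubic convergence occurs only
when $\xi_k=O(\|r_k\|)$ is actually attained.

Some questions remain open. In Theorem~\ref{thgeneric}, how small $\epsilon$
must be depends on $\zeta$. So we have not proved that, for a fixed tolerance,
the exceptional starting vectors in a fixed neighborhood of $x$ have Lebesgue
measure zero. We have also not treated the endpoint $\alpha=4-2\sqrt3$ for
resonant matrices, or preconditioned inner solves.

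\end{document}
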